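\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}

\title{Sharp discrete Hardy inequalities in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{39A12, 26D15, 47B39}
\keywords{Discrete Hardy inequality, lattice Laplacian, sharp constant,
reciprocal edge field, uncertainty principle}

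\begin{document}

\begin{abstract}
For every $d\ge3$, we prove the nearest-neighbor Hardy inequality on
$\mathbb Z^d$ with the weight
\[
 \frac{(d-2)^2}{4}\,\frac1{|x|^2+(d-7)/7},\qquad x\ne0,
\]
and with no condition at the origin. The coefficient $(d-2)^2/4$ is sharp.
For $d\le6$ this weight exceeds the sharp inverse-square weight. For $d=7$
the result removes the hypothesis $u(0)=0$ from a theorem of Alpay, and we
show that this hypothesis cannot be removed for $d=8$. We also prove that
the smallest number which can replace $(d-7)/7$ is $\beta_*d+O(1)$. Here
$\beta_*$ is the best constant in an uncertainty principle on $\mathbb Z$,
and $0.136<\beta_*\le1/7$.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends the sharp lattice Hardy inequality of Alpay
\cite{AlpayLow}. For $d\ge3$ and a finitely supported $u:\Z^d\to\C$, write
\[
 \E_d(u)=\sum_{x\in\Z^d}\sum_{j=1}^d|u(x+e_j)-u(x)|^2,
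 \qquad
 \HH_d(u)=\sum_{x\ne0}\frac{|u(x)|^2}{|x|^2},
\]
where $e_1,\dots,e_d$ are the coordinate vectors. With the Euclidean Hardy
constant $C_d=(d-2)^2/4$, the inequality in question is
\begin{equation}\label{eq:hardy}
 \E_d(u)\ge C_d\HH_d(u).
\end{equation}

For functions with $u(0)=0$, its range of validity is known. It was proved
for $d=3$ by Alpay \cite{Alpay3}, and for $d=3,4$ by Lizama
\cite{LizamaSharp}, who also disproved it for $d\ge9$. Alpay
\cite[Theorem~2.1]{AlpayLow} then proved it for $5\le d\le8$.

Two restrictions remain. The first is the hypothesis $u(0)=0$, which
\cite{AlpayLow} avoids for $d\le6$ but uses for $d=7,8$. To drop it, one
needs a remainder of size one at each neighbor of the origin. Lizama
\cite[Proposition~2.1]{LizamaTransition} obtained remainders of size $5/7$
for $d=7$ and $1/119$ for $d=8$, which decides neither case.

The second restriction is the bound on the dimension. The best coefficient
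of $\HH_d$ for functions vanishing at the origin is only
$2d+o(d)$ \cite{Gupta2023,Gupta2026,HuangYe}. Finer estimates appear in
\cite{LizamaAsymptotics,LizamaBG} and, for $d=9$, in \cite{JiSheng}. The
optimal Hardy weight of Keller, Pinchover and Pogorzelski \cite{KPP} is
asymptotic to $C_d/|x|^2$ in every dimension, but this does not say how
large a Hardy weight can be at a given point.

Our main result treats both restrictions with one formula. We prove that
\begin{equation}\label{eq:intro-main}
 \E_d(u)\ge\frac{(d-2)^2}4\sum_{x\ne0}\frac{|u(x)|^2}{|x|^2+(d-7)/7}
\end{equation}
for all $d\ge3$ and all finitely supported $u$. For $d\le7$ the shift
$(d-7)/7$ is nonpositive, so \eqref{eq:intro-main} contains
\eqref{eq:hardy}. For $d\ge8$ a positive shift is necessary; the new case
here is $d=8$. We also determine the smallest admissible shift up to an
error bounded independently of $d$.

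The proof of \eqref{eq:intro-main} uses the reciprocal edge fields of
\cite{Alpay3,AlpayLow}. The quadratic rational form of the field, the
pairing of opposite neighbors, and the correction near the origin all come
from those papers. We alter the field so that it is a linear fraction on
the edges that change $|x|^2$ by one, and we use the fact that the
coordinates are integers. The construction then remains effective when
$|x|^2$ is much smaller than $d$.

The optimal shift requires another method. Following Kapitanski and Laptev
\cite{KL} and Gupta \cite{Gupta2023}, we pass to the torus. There we
average a sharp one-dimensional uncertainty principle over all scales. For
a suitable averaging kernel, the resulting Hardy coefficient is exactly
$C_d$.

Section~\ref{sec:main} contains the statements and the definition of the
field. Section~\ref{sec:edge} computes its weight, which is estimated away
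from the origin in Section~\ref{sec:exterior} and near the origin in
Section~\ref{sec:local}. Section~\ref{sec:d8} gives the counterexample in
dimension eight, and Section~\ref{sec:shift} studies the optimal shift. The
theorems are deduced in Section~\ref{sec:completion}.
Appendix~\ref{app:polynomials} lists the polynomials used in the estimates.

\section{Main results}\label{sec:main}

For $\beta>-1$, consider the inequality
\begin{equation}\label{eq:shifted}
 \E_d(u)\ge C_d\sum_{x\ne0}\frac{|u(x)|^2}{|x|^2+\beta}.
\end{equation}

\begin{theorem}[Sharp inequality in every dimension]\label{thm:main}
Let $d\ge3$ and $\beta=(d-7)/7$. Then \eqref{eq:shifted} holds for every
finitely supported $u:\Z^d\to\C$, and it is strict unless $u=0$. The
coefficient $C_d$ cannot be increased.
\end{theorem}

Let $\beta_d$ be the infimum of those $\beta>-1$ for which
\eqref{eq:shifted} holds for every finitely supported $u$. For a real unit
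vector $\phi\in\ell^2(\Z)$, put
\[
 e(\phi)=\sum_k|\phi(k+1)-\phi(k)|^2,\qquad
 v(\phi)=\sum_kk^2\phi(k)^2,
\]
and define
\begin{equation}\label{eq:beta-star}
 \beta_*=\sup_{v(\phi)<\infty}\left(\frac1{4e(\phi)}-v(\phi)\right).
\end{equation}
In other words, $\beta_*$ is the smallest number for which the uncertainty
principle $e(\phi)\bigl(v(\phi)+\beta_*\bigr)\ge1/4$ holds on $\Z$.

\begin{theorem}[Optimal shift]\label{thm:shift}
The following statements hold.
\begin{enumerate}
\item[(i)] $\beta_d>0$ for every $d\ge8$.
\item[(ii)] For every $d\ge3$,
\[
 0.136\,d-1.62<\beta_d\le\min\Bigl\{\frac d7-1,\ \beta_*d\Bigr\}.
\]
\item[(iii)] $0.136<\beta_*\le1/7$, and $\beta_d=\beta_*d+O(1)$. The same
asymptotic formula holds if $\beta_d$ is defined using only functions with
$u(0)=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:transition}
Inequality \eqref{eq:hardy} holds for all finitely supported
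$u:\Z^d\to\C$ if and only if $3\le d\le7$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} does not imply the case $d=8$ of
\cite[Theorem~2.1]{AlpayLow}, which has no shift and assumes $u(0)=0$.
Corollary~\ref{cor:transition} shows that this assumption is necessary.
For $d\le6$, positive remainders of other shapes are given in
\cite{Alpay3,AlpayLow,LizamaSharp,LizamaTransition}.
\end{remark}

\subsection{Main steps of the proof}

Throughout, we write
\[
 r=\frac{d-2}4,\qquad \sigma=\frac{d-7}7,\qquad
 V(n)=\frac{4r^2}{n+\sigma}=\frac{7(d-2)^2}{4(d+7n-7)}.
\]
The field depends on two parameters $\gamma$ and $b$. For $3\le d\le9$, take
$\gamma=1$ and take $b$ from Table~\ref{tab:parameters}. For $d\ge10$, take
\begin{equation}\label{eq:parameters}
 \gamma=2\sigma,\qquad b=\frac{d^2+2d+4}{28}.
\end{equation}
Write $x\sim y$ for nearest neighbors. For such a pair, let $n=|x|^2$,
$m=|y|^2$, $\delta=m-n$ and $S=n+m+\gamma-1$. If $n,m\ge1$, define the base
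field
\begin{equation}\label{eq:field}
 a(n,m)=\frac{S^2+b(\delta^2-1)-rS\delta}{S^2+b(\delta^2-1)+rS\delta}.
\end{equation}
The integer $\delta$ is odd, and our parameters satisfy $S\ge2+\gamma>r$ and
$32b>9r^2$. The first inequality makes the numerator and denominator
positive when $|\delta|=1$. The second does so when $|\delta|\ge3$, since
then $S^2+b(\delta^2-1)\ge2S|\delta|\sqrt{8b/9}$. Clearly $a(m,n)=1/a(n,m)$.

Define the core
\[
 \mathcal S=\{x\in\{-1,0,1\}^d:|x|^2\le5\}.
\]

\begin{proposition}[Exterior weight estimate]\label{prop:exterior}
For $d\ge3$ and $x\in\Z^d\setminus\mathcal S$,
\[
 W^0(x):=\sum_{y\sim x}\bigl(1-a(|x|^2,|y|^2)\bigr)>V(|x|^2).
\]
\end{proposition}

Theorem~\ref{thm:main} follows after the field is changed on the edges
inside $\mathcal S$. Theorem~\ref{thm:shift} rests on product test functions
and on the next two propositions.

\begin{proposition}[Dimension eight]\label{prop:d8}
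There is a finitely supported $u:\Z^8\to\R$ with $\E_8(u)<9\HH_8(u)$.
\end{proposition}

\begin{proposition}[From uncertainty to Hardy]\label{prop:lifting}
For $d\ge3$ and every finitely supported $u:\Z^d\to\C$,
\[
 \E_d(u)\ge C_d\sum_{x\in\Z^d}\frac{|u(x)|^2}{|x|^2+\beta_*d}.
\]
\end{proposition}

\section{Reciprocal edge decompositions}\label{sec:edge}

We use the following identity from \cite[Proposition~3.2]{AlpayLow}. It is
verified by expanding the squares.

\begin{lemma}\label{lem:edge}
Suppose $a_{xy}>0$ and $a_{xy}a_{yx}=1$ whenever $x\sim y$, and let
$W(x)=\sum_{y\sim x}(1-a_{xy})$. For finitely supported $u$,
\[
 \E_d(u)=\sum_xW(x)|u(x)|^2
 +\sum_{\{x,y\}}\bigl|a_{xy}^{1/2}u(x)-a_{yx}^{1/2}u(y)\bigr|^2,
\]
where the last sum runs over undirected edges.
\end{lemma}

We now compute the base weight. Fix $n\ge4$. A coordinate with $|x_j|=k$
contributes
\[
 f_n(k)=2-a(n,n+1+2k)-a(n,n+1-2k)
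\]
to $W^0(x)$. For integers $k$ with $1\le k\le\sqrt n$, put
\[
 \rho_k(n)=d\,f_n(0)-\frac n{k^2}\bigl(f_n(0)-f_n(k)\bigr)-V(n).
\]
Since $\sum_jx_j^2=n$,
\begin{equation}\label{eq:convex}
 W^0(x)-V(n)=\sum_{j:\,x_j\ne0}\frac{x_j^2}{n}\,\rho_{|x_j|}(n).
\end{equation}
This is an exact form of the affine bound in \cite[Lemma~4.1]{AlpayLow}.

Set
\begin{gather*}
 \xi=2n+\gamma,\qquad q=1+r+b,\qquad J=(r+2)\xi+r+2b,\\
 H=d(n+\sigma)-r(\xi+r).
\end{gather*}
For a real variable $t$, let
\begin{gather*}
 Z=\xi(\xi+r)+qt,\qquad D=Z^2-tJ^2,\\
 N=J(\xi^2-\xi-2b)-(\xi-1-b)Z,
\end{gather*}
and define
\begin{equation}\label{eq:P}
 \mathsf P_n(t)=HD-4n(n+\sigma)N=\mathsf At^2+\mathsf Bt+\mathsf P_n(0).
\end{equation}
The two leading coefficients are $\mathsf A=q^2H$ and
\begin{equation}\label{eq:B}
 \mathsf B=H\bigl(2q\xi(\xi+r)-J^2\bigr)+4n(n+\sigma)q(\xi-1-b).
\end{equation}

\begin{lemma}\label{lem:sign}
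The numbers $\rho_k(n)$ and $\mathsf P_n(4k^2)$ have the same sign.
Moreover, $\mathsf A>0$ for $n\ge4$.
\end{lemma}

\begin{proof}
Take $t=4k^2$. The two edges in $f_n(k)$ have $\delta=1\pm2k$ and
$S=\xi\pm2k$. Thus $S\delta=\xi+t\pm2k(\xi+1)$, and the denominators in
\eqref{eq:field} are $Z\pm2kJ$. In particular $D>0$, and
\[
 f_n(k)=\frac{4r\bigl[(\xi+t)Z-t(\xi+1)J\bigr]}{D},\qquad
 f_n(0)=\frac{4r}{\xi+r}.
\]
Subtraction gives $f_n(0)-f_n(k)=4rtN/\bigl((\xi+r)D\bigr)$. Hence
\[
 \rho_k(n)=\frac{4r\,\mathsf P_n(4k^2)}{(n+\sigma)(\xi+r)D}.
\]
For $d\le9$ and $n\ge4$,
\[
 H=\frac{d+2}2\,n+d\sigma-r(r+1)\ge10-\frac{12}7-\frac{77}{16}>0.
\]
For $d\ge10$, we have $112H=56(d+2)n+d^2-12d-140>0$.
\end{proof}

\section{Proof of the exterior weight estimate}\label{sec:exterior}

A point outside $\mathcal S$ either has $|x|^2\ge5$ or equals $\pm2e_j$. By
\eqref{eq:convex}, Proposition~\ref{prop:exterior} follows from
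\begin{equation}\label{eq:goal}
 \rho_2(4)>0,\qquad \rho_k(n)>0\quad(n\ge5,\ 1\le k\le\sqrt n).
\end{equation}
To treat large $k$ we use the identity
\begin{equation}\label{eq:difference}
 \mathsf P_n(t)-\mathsf P_n(t_0)
 =(t-t_0)\bigl(\mathsf B+(t+t_0)\mathsf A\bigr).
\end{equation}

\subsection{Dimensions three through nine}

Appendix~\ref{app:small} shows that
\begin{equation}\label{eq:small}
 \mathsf P_n(4)>0\quad(n\ge5),\qquad
 \mathsf P_n(16)>0\ \text{ and }\ \mathsf B+52\mathsf A>0\quad(n\ge4).
\end{equation}
For $k\ge3$ we have $4k^2\ge36$, so \eqref{eq:difference} with $t_0=16$
gives $\mathsf P_n(4k^2)>\mathsf P_n(16)$. Lemma~\ref{lem:sign} now gives
\eqref{eq:goal}.

\subsection{Dimensions ten and higher}

With the parameters \eqref{eq:parameters},
\begin{equation}\label{eq:ratios}
 a(n,n+1)=\frac{d+56n-42}{15d+56n-70},\qquad
 a(n,n+3)=1-\frac{42(d-2)(d+7n)}{Q_n},
\end{equation}
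where
\[
 Q_n=57d^2+(259n+14)d+392n^2-294n+112.
\]
In particular, for $d\ge10$,
\begin{equation}\label{eq:a14}
 \frac14<a(1,4)=\frac{5d^2+21d+266}{19d^2+91d+70}<\frac38.
\end{equation}
The two inequalities are equivalent to $d^2-7d+994>0$ and to
$17d^2+105d>1918$, respectively.

\smallskip\noindent\emph{The points $\pm2e_j$.}
By \eqref{eq:a14} and $a(4,9)<1$,
\begin{align*}
 \rho_2(4)&=2d-V(4)-2(d-1)a(4,5)-\frac1{a(1,4)}-a(4,9)\\
 &>2d-5-V(4)-2(d-1)a(4,5)
 =\frac{7d^3+1178d^2-8568d-38416}{4(15d+154)(d+21)}.
\end{align*}
The numerator equals $704$ at $d=10$ and increases for $d\ge10$.

\smallskip\noindent\emph{The case $k=1$.}
By definition,
\[
 \rho_1(n)=2d-V(n)-2(d-n)a(n,n+1)-\frac n{a(n-1,n)}-n\,a(n,n+3).
\]
Put $\ell=d-10\ge0$ and $z=n-5\ge0$. Substituting \eqref{eq:ratios}, we get
\[
 \rho_1(n)=\frac{7(d-2)\,(g_0+g_1z+g_2z^2+g_3z^3)}
 {4(d+7n-7)(15d+56n-70)(d+56n-98)Q_n},
\]
where
\begin{align*}
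 g_0&=57\ell^5-7151\ell^4+240704\ell^3+15849344\ell^2\\
    &\qquad+167287552\ell+118640640,\\
 g_1&=-749\ell^4+418264\ell^3+17078880\ell^2+188883072\ell+395831296,\\
 g_2&=68600\ell^3+3084256\ell^2+37236864\ell+81285120,\\
 g_3&=65856\ell^2+1141504\ell+702464.
\end{align*}
Only two monomials have negative coefficients. We group them as
\[
 \ell^3(54\ell^2-7151\ell+240704)+\ell^3(3\ell^2-749\ell z+68600z^2).
\]
Both quadratics have negative discriminant, and the remaining monomials
have positive coefficients. Thus $\rho_1(n)>0$ for $n\ge5$.

\smallskip\noindent\emph{The case $k\ge2$.}
By \eqref{eq:difference} with $t_0=4$ and the previous case, it suffices to
prove $\mathsf B+20\mathsf A>0$. Expanding \eqref{eq:B} gives
\begin{align*}
 \frac{614656}{d+6}(\mathsf B+20\mathsf A)
 &=28n\bigl[392(d^2+12)n^2-7Xn+Y\bigr]\\
 &\quad+(56n+d^2-12d-140)K,
\end{align*}
where
\begin{align*}
 X&=55d^3+894d^2+1460d+360,\\
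 Y&=155d^4+2932d^3+22842d^2+44622d+2268,\\
 K&=88d^3+1328d^2+9625d+3990.
\end{align*}
The second term is positive for $n\ge5$. The quadratic in brackets is
positive provided $32(d^2+12)Y-X^2>0$. This last expression equals
\begin{multline*}
 d^6\Bigl(1935-\frac{4516}d-\frac{169372}{d^2}-\frac{96288}{d^3}\Bigr)\\
 +6068624d^2+16083648d+741312.
\end{multline*}
Its value at $d=10$ is $461832192$. The factor in parentheses is increasing
and equals $69669/11^3$ at $d=11$. This completes the proof of
\eqref{eq:goal} and of Proposition~\ref{prop:exterior}.\qed

\section{The weight near the origin}\label{sec:local}

An edge with both endpoints in $\mathcal S$ joins squared norms $n$ and
$n+1$, where $0\le n\le4$. We give it a factor $\alpha_n>0$ in the outward
direction and $1/\alpha_n$ in the inward direction. All other edges keep
the base factors, so $W=W^0$ outside $\mathcal S$.

We always take $\alpha_0=1$, which gives $W(0)=0$. Put also
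$\alpha_5=a(5,6)$. A point $x\in\mathcal S$ with $|x|^2=n\ge1$ has $n$
neighbors of squared norm $n-1$, $2(d-n)$ of squared norm $n+1$, and $n$ of
squared norm $n+3$. Therefore $W(x)-V(n)=\varepsilon_n$, where
\begin{equation}\label{eq:epsilon}
 \varepsilon_n=2d-V(n)-2(d-n)\alpha_n-\frac n{\alpha_{n-1}}-n\,a(n,n+3).
\end{equation}
We choose $\alpha_1,\dots,\alpha_4$ so that
\begin{equation}\label{eq:local}
 \varepsilon_n>0,\qquad 1\le n\le\min\{d,5\}.
\end{equation}

\subsection{Dimensions three through nine}

Here $\alpha_5=(11-r)/(11+r)$ and
\[
 a(n,n+3)=\frac{(2n+3)^2+8b-3r(2n+3)}{(2n+3)^2+8b+3r(2n+3)}.
\]
Table~\ref{tab:parameters} gives the factors as exact decimals. Its last
column is obtained by substitution in \eqref{eq:epsilon}. For example, when
$d=7$,
\[
 \varepsilon_1=14-\frac{25}4-12\cdot0.528-1-\frac{97}{247}>0.02.
\]

\begin{table}[ht]
\centering
\caption{Parameters for $3\le d\le9$. A dash marks a factor that does not
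occur.}
\label{tab:parameters}
\begin{tabular}{ccccccc}
\toprule
$d$&$b$&$\alpha_1$&$\alpha_2$&$\alpha_3$&$\alpha_4$
 &$\min_n\varepsilon_n$ exceeds\\
\midrule
3&$3/4$ &0.880&0.920&--   &--   &0.060\\
4&$1$   &0.760&0.830&0.870&--   &0.020\\
5&$11/8$&0.664&0.750&0.809&0.846&0.006\\
6&$7/4$ &0.588&0.680&0.751&0.799&0.004\\
7&$9/4$ &0.528&0.620&0.699&0.755&0.010\\
8&$3$   &0.481&0.569&0.652&0.714&0.010\\
9&$7/2$ &0.440&0.523&0.608&0.675&0.040\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Dimensions ten and higher}

Take
\[
 \alpha_1=\frac{d+23}{8d},\quad
 \alpha_2=\frac{d+43}{10(d+1)},\quad
 \alpha_3=\frac{d+85}{12(d+4)},\quad
 \alpha_4=\frac{d+138}{13(d+8)}.
\]
By \eqref{eq:a14},
\[
 \varepsilon_1=\frac12-\frac5{4d}-a(1,4)>0.
\]
For the other four values, \eqref{eq:ratios} and \eqref{eq:epsilon} give
\begin{equation}\label{eq:local-large}
\begin{aligned}
 R_2&=20(d+1)(d+7)(d+23)Q_2\,\varepsilon_2,\\
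 R_3&=12(d+4)(d+14)(d+43)Q_3\,\varepsilon_3,\\
 R_4&=\tfrac{52}3(d+8)(d+21)(d+85)Q_4\,\varepsilon_4,\\
 R_5&=60(d+14)(d+28)(d+138)Q_5\,\varepsilon_5,
\end{aligned}
\end{equation}
where $R_2,\dots,R_5$ are the polynomials in $\ell=d-10$ listed in
Appendix~\ref{app:large}. They are positive for $\ell\ge0$, as shown there.
This proves \eqref{eq:local}.

\section{Dimension eight}\label{sec:d8}

We test the inequality on a logarithmic cutoff of the Euclidean ground
state, modified near the origin. The sum $\Sigma$ below is a variant of the
total critical defect introduced by Lizama \cite{LizamaTransition} for
functions vanishing at the origin. We estimate it by comparing each edge
term with a cubic polynomial, whose sum over neighbors is radial.

\begin{proof}[Proof of Proposition~\ref{prop:d8}]
Let $h(x)=|x|^{-3}$ for $|x|^2\ge2$ and $h(x)=17/20$ for $|x|\le1$. Put
\[
 \varpi(x)=\sum_{y\sim x}h(x)\bigl(h(x)-h(y)\bigr)-\frac{9h(x)^2}{|x|^2},
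 \qquad \Sigma=\sum_{x\ne0}\varpi(x).
\]
We will show that this series converges absolutely and that $\Sigma<0$.

This is sufficient. For $L>1$, let $\chi_L$ equal $1$ for $|x|\le e^L$ and
$(2-L^{-1}\log|x|)_+$ elsewhere. Then
\[
 \E_8(\chi_Lh)-9\HH_8(\chi_Lh)
 =\sum_{x\ne0}\chi_L(x)^2\varpi(x)
 +\sum_{\{x,y\}}h(x)h(y)\bigl(\chi_L(x)-\chi_L(y)\bigr)^2.
\]
The last sum is $O\bigl(L^{-2}\sum_{1\le|x|\le e^{2L}}|x|^{-8}\bigr)=O(1/L)$.
Hence the left-hand side tends to $\Sigma$ as $L\to\infty$.

For $n,m\ge1$, define
\[
 F(n,m)=n^{-3}\Bigl(3w-\frac{15}2w^2+\frac{175}{16}w^3\Bigr),
 \qquad w=\frac{m-n}{2n}.
\]
The sums of $\delta$, $\delta^2$ and $\delta^3$ over the neighbors of $x$
are $16$, $8n+16$ and $24n+16$. Consequently,
\begin{equation}\label{eq:F-sum}
 \sum_{y\sim x}F(n,m)=\frac9{n^4}+\frac{45}{16n^5}+\frac{175}{8n^6}.
\end{equation}
For $n,m\ge2$ we have $h(y)/h(x)=(1+2w)^{-3/2}$, so
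\[
 h(x)\bigl(h(x)-h(y)\bigr)-F(n,m)=O(n^{-3}|w|^3)=O(|x|^{-9}).
\]
These differences are absolutely summable on $\Z^8$. Thus $\Sigma$
converges absolutely, and we may group the differences by edges. Applying
\eqref{eq:F-sum} at all points with $n\ge2$, we obtain
\[
 \Sigma/16=\Sigma_1+\Sigma_2-\Sigma_3,
\]
where
\begin{align*}
 \Sigma_1&=\frac1{16}\sum_{|x|^2\ge2}
   \Bigl(\frac{45}{16|x|^{10}}+\frac{175}{8|x|^{12}}\Bigr),\\
 \Sigma_2&=14\bigl(\tfrac{17}{20}-2^{-3/2}\bigr)^2
   +\bigl(\tfrac{17}{20}-\tfrac18\bigr)^2-9\bigl(\tfrac{17}{20}\bigr)^2
   -14F(2,1)-F(4,1),\\
 \Sigma_3&=\frac1{16}\sum_{\{x,y\}:\ n,m\ge2}
   \Bigl[F(n,m)+F(m,n)-\bigl(n^{-3/2}-m^{-3/2}\bigr)^2\Bigr].
\end{align*}

By Jacobi's formula \cite[Chapter~XX]{HardyWright}, $\Z^8$ has
$16\sum_{k\mid n}(-1)^{n+k}k^3$ points of squared norm $n\ge1$. Hence
\[
 \frac1{16}\sum_{x\ne0}|x|^{-2s}=(1-2^{1-s}+4^{2-s})\zeta(s)\zeta(s-3).
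\]
This is less than $1.62573$ for $s=5$ and less than $1.18947$ for $s=6$.
Therefore $\Sigma_1<5.905$. Direct evaluation gives $\Sigma_2<-0.051$.

To estimate $\Sigma_3$, put $\kappa=(m-n)^2/(4nm)$. Expansion gives
\begin{align*}
 F(n,m)+F(m,n)&=\frac1{n^3}+\frac1{m^3}
 -\frac{n+m}{n^2m^2}
 \Bigl(1-\frac\kappa2+\frac{3\kappa^2}8-230\kappa^3-350\kappa^4\Bigr),\\
 \bigl(n^{-3/2}-m^{-3/2}\bigr)^2&=\frac1{n^3}+\frac1{m^3}
 -\frac{n+m}{n^2m^2}(1+\kappa)^{-1/2}.
\end{align*}
Since $(1+\kappa)^{-1/2}\ge1-\frac12\kappa+\frac38\kappa^2-\frac5{16}\kappa^3$,
each bracket in $\Sigma_3$ is at least
\[
 G(n,m)=\frac{n+m}{n^2m^2}\,\kappa^3(229+350\kappa)>0.
\]
We may therefore keep only finitely many edges. There are $16r_7(i)$ edges
joining the squared norms $i+k^2$ and $i+(k+1)^2$, where $r_7(i)$ is the
number of points of squared norm $i$ in $\Z^7$. The entries of
Table~\ref{tab:d8} sum to $5.902$, so $\Sigma_3\ge5.902$. Finally,
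\[
 \Sigma/16<5.905-0.051-5.902<0.\qedhere
\]
\end{proof}

\begin{table}[ht]
\centering
\caption{Lower bounds for $r_7(i)\,G\bigl(i+k^2,\,i+(k+1)^2\bigr)$.}
\label{tab:d8}
\begin{tabular}{crccc}
\toprule
$i$&$r_7(i)$&$k=0$&$k=1$&$k=2$\\
\midrule
1&14 &--   &3.435&0.044\\
2&84 &0.205&1.243&0.072\\
3&280&0.029&0.524&0.079\\
4&574&0.005&0.206&0.060\\
\bottomrule
\end{tabular}
\end{table}

\section{The optimal shift}\label{sec:shift}

\subsection{Product test functions}

Both sides of \eqref{eq:shifted} are continuous on $\ell^2(\Z^d)$, so we may
use square-summable test functions.

\begin{lemma}\label{lem:product}
Let $\phi\in\ell^2(\Z)$ be a real unit vector with $|\phi(0)|<1$ and
$v(\phi)<\infty$. There is a constant $K_\phi$, independent of $d$, with
the following property. If \eqref{eq:shifted} holds for all finitely
supported $u$ with $u(0)=0$, then
\begin{equation}\label{eq:product}
 \beta\ge d\Bigl(\frac1{4e(\phi)}-v(\phi)\Bigr)-K_\phi.
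\end{equation}
Moreover, $\beta_*>0.136$, and $\beta_d>0.136\,d-1.62$ for all $d\ge3$.
\end{lemma}

\begin{proof}
Write $e=e(\phi)$, $v=v(\phi)$, $\Phi(x)=\prod_j\phi(x_j)$ and
$p=\Phi(0)^2$. Then $\Phi$ is a unit vector, $\E_d(\Phi)=de$, and
$\sum_x|x|^2\Phi(x)^2=dv$. By Jensen's inequality,
\[
 \sum_{x\ne0}\frac{\Phi(x)^2}{|x|^2+\beta}
 \ge\frac{1-p}{dv/(1-p)+\beta}.
\]
Thus, if $u=\Phi$ away from the origin and $u$ satisfies
\eqref{eq:shifted}, then
\begin{equation}\label{eq:jensen}
 \beta\ge\frac{C_d(1-p)}{\E_d(u)}-\frac{dv}{1-p}.
\end{equation}
The choice $u(0)=0$ gives $\E_d(u)\le de+d\phi(0)^{2d-2}$. Since
$p=\phi(0)^{2d}$ decays exponentially and $C_d/d>d/4-1$, this proves
\eqref{eq:product}.

Now let $\phi$ be even and supported on $|k|\le2$, with
$\phi(0):\phi(1):\phi(2)=480:44:1$. Then
\[
 e=\frac{383892}{234274},\qquad v=\frac{3880}{234274},\qquad
 \frac1{4e}-v>0.136,\qquad \frac1e<0.62.
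\]
In particular $\beta_*>0.136$. This time take $u(0)=\Phi(e_1)$. Since
$2(436/480)^2>e$,
\[
 \E_d(u)=de-2dp\Bigl(\frac{436}{480}\Bigr)^2\le de(1-p).
\]
Also $p^{-1}-1\ge d\bigl(\phi(0)^{-2}-1\bigr)=3874d/230400>dv$, and therefore
$dv/(1-p)<dv+1$. By \eqref{eq:jensen},
\[
 \beta_d\ge d\Bigl(\frac1{4e}-v\Bigr)-\frac1e-1>0.136\,d-1.62.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:edge}, Proposition~\ref{prop:exterior} and
\eqref{eq:local}, inequality \eqref{eq:shifted} holds with $\beta=d/7-1$.
Divide \eqref{eq:product} by $d$ and let $d\to\infty$. The excluded vectors,
which are supported at $0$, give the value $1/8$ in \eqref{eq:beta-star}.
We conclude that
\begin{equation}\label{eq:beta-bounds}
 0.136<\beta_*\le1/7.
\end{equation}

\subsection{The one-dimensional problem}

Let $\T=\R/2\pi\Z$, with normalized measure. Since
$1/(4e)=\max_{\tau>0}(\tau-\tau^2e)$, Parseval's identity turns
\eqref{eq:beta-star} into
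\begin{equation}\label{eq:mathieu}
 \beta_*=\sup_{\tau>0}\bigl(\tau-\mu(\tau)\bigr),
\end{equation}
where $\mu(\tau)$ is the lowest eigenvalue of the Mathieu operator
$-\partial_\theta^2+\tau^2(2-2\cos\theta)$ on $\T$. The role of Mathieu
functions in uncertainty principles on the circle is well known; see
\cite{Hradil}.

\begin{lemma}\label{lem:attained}
The supremum in \eqref{eq:beta-star} is attained by some $\phi$ with
$|\phi(0)|<1$.
\end{lemma}

\begin{proof}
In the standard notation for Mathieu eigenvalues,
$\mu(\tau)=2\tau^2+\frac14a_0(4\tau^2)$. By \cite[(28.8.1)]{DLMF},
$a_0(s^2)=-2s^2+2s-\frac14+O(1/s)$ as $s\to\infty$. Thus the continuous
function $\tau-\mu(\tau)$ tends to $1/16$ at infinity, and it tends to $0$
at zero. By \eqref{eq:beta-bounds}, it attains its supremum at some
$\tau>0$. The Fourier coefficients $\phi$ of the normalized ground state
satisfy
\[
 \frac1{4e(\phi)}-v(\phi)\ge\tau-\tau^2e(\phi)-v(\phi)=\beta_*.
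\]
Since $\beta_*>1/8$, we have $|\phi(0)|<1$.
\end{proof}

\subsection{Averaging over scales}

The following argument is a continuous version of the IMS localization
formula \cite[Section~3.1]{CFKS}.

\begin{proof}[Proof of Proposition~\ref{prop:lifting}]
Let $\omega(\theta)=\sum_j(2-2\cos\theta_j)$ on $\T^d$. Then
\[
 |\nabla\omega|^2=4\sum_j\sin^2\theta_j\le4\omega.
\]
Apply \eqref{eq:mathieu} in each variable and sum. For all $\tau>0$ and
$\psi\in H^1(\T^d)$, this gives
\begin{equation}\label{eq:heisenberg}
 \int_{\T^d}\bigl(|\nabla\psi|^2+\beta_*d\,|\psi|^2\bigr)
 \ge\int_{\T^d}(\tau d-\tau^2\omega)|\psi|^2.
\end{equation}

Define $\eta(s)=\Gamma(2r)^{-1/2}s^re^{-s/2}$ for $s>0$. The measure
$\eta(s)^2\dd s/s$ is a gamma distribution with mean $2r$ and variance $2r$.
Since $s\eta'=(r-s/2)\eta$ and $d=4r+2$,
\begin{equation}\label{eq:moments}
 \int_0^\infty(s\eta')^2\frac{\dd s}s=\frac r2,\qquad
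 \int_0^\infty(sd-s^2)\eta^2\frac{\dd s}s=4r^2+2r.
\end{equation}

Let $\psi$ be smooth and vanish near $0$, and put
$\psi_\tau=\eta(\tau\omega)\psi$. Pointwise,
$\int_0^\infty|\psi_\tau|^2\dd\tau/\tau=|\psi|^2$. The mixed term in
$|\nabla\psi_\tau|^2$ integrates to zero, because
$\int_0^\infty\eta\eta'\dd s=0$. Hence \eqref{eq:moments} gives
\begin{gather*}
 \int_0^\infty|\nabla\psi_\tau|^2\frac{\dd\tau}\tau
 =|\nabla\psi|^2+\frac r2\frac{|\nabla\omega|^2}{\omega^2}|\psi|^2
 \le|\nabla\psi|^2+\frac{2r}\omega|\psi|^2,\\
 \int_0^\infty(\tau d-\tau^2\omega)|\psi_\tau|^2\frac{\dd\tau}\tau
 =\frac{4r^2+2r}{\omega}|\psi|^2.
\end{gather*}
Now apply \eqref{eq:heisenberg} to $\psi_\tau$ and integrate against
$\dd\tau/\tau$. All integrals converge absolutely, since $\omega$ is bounded
below on the support of $\psi$. As $4r^2=C_d$, the result is
\begin{equation}\label{eq:torus}
 \int_{\T^d}\bigl(|\nabla\psi|^2+\beta_*d\,|\psi|^2\bigr)
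 \ge C_d\int_{\T^d}\frac{|\psi|^2}\omega.
\end{equation}
Such functions $\psi$ are dense in $H^1(\T^d)$ for $d\ge3$. By Fatou's
lemma, \eqref{eq:torus} holds on all of $H^1(\T^d)$.

Given a finitely supported $u$, let $g(x)=u(x)/(|x|^2+\beta_*d)$ and
$M=\sum_xu(x)\overline{g(x)}$. For the Fourier series $\psi=\widehat g$, the
left-hand side of \eqref{eq:torus} equals $M$. By Cauchy--Schwarz,
\[
 M^2\le\int_{\T^d}\omega|\widehat u|^2\int_{\T^d}\frac{|\widehat g|^2}\omega
 \le\E_d(u)\,\frac M{C_d}.
\]
Thus $\E_d(u)\ge C_dM$, as claimed.
\end{proof}

\section{Proof of the main results}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The field of Section~\ref{sec:local} is positive and reciprocal, and
$W(0)=0$. Proposition~\ref{prop:exterior} and \eqref{eq:local} give
$W(x)>V(|x|^2)$ for all $x\ne0$. Lemma~\ref{lem:edge} then yields
\eqref{eq:shifted}, strictly if $u(x)\ne0$ for some $x\ne0$. If $u\ne0$ is
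supported at the origin, strictness is immediate.

For sharpness, take $0\ne\varphi\in C_c^\infty(\R^d\setminus\{0\})$ and
$u_L(x)=\varphi(x/L)$. Passing to Riemann sums as in
\cite[Section~7]{AlpayLow}, we have
\[
 \frac{\E_d(u_L)}{\sum_{x\ne0}|u_L(x)|^2/(|x|^2+\beta)}
 \longrightarrow
 \frac{\int_{\R^d}|\nabla\varphi|^2\dd x}
      {\int_{\R^d}|\varphi|^2|x|^{-2}\dd x}
 \qquad(L\to\infty).
\]
The infimum of the limit over $\varphi$ is $C_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
For $d\ge8$, some finitely supported function violates \eqref{eq:hardy}.
This is Proposition~\ref{prop:d8} for $d=8$ and
\cite[Theorem~1.1]{LizamaSharp} for $d\ge9$. The same function violates
\eqref{eq:shifted} for all $\beta$ below some positive number, which proves
(i).

Part (ii) combines Theorem~\ref{thm:main}, Proposition~\ref{prop:lifting}
and Lemma~\ref{lem:product}.

The bounds for $\beta_*$ in (iii) are \eqref{eq:beta-bounds}. Applying
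\eqref{eq:product} to the maximizer of Lemma~\ref{lem:attained} shows that
every admissible shift is at least $\beta_*d-O(1)$, even under the condition
$u(0)=0$. The matching upper bound is in (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transition}]
Use Theorem~\ref{thm:main} for $d\le7$ and Theorem~\ref{thm:shift}(i) for
$d\ge8$.
\end{proof}

\begin{remark}[Further problems]
We have not determined $\beta_d$ exactly in any fixed dimension, and we have
not proved that $\beta_d-\beta_*d$ converges. Our results also leave open
the question in \cite{AlpayLow} of the exact best coefficient of the
unshifted weight in dimension nine.
\end{remark}

\appendix

\section{The polynomial inequalities}\label{app:polynomials}

\subsection{Dimensions three through nine}\label{app:small}

Substitute $\gamma=1$ and the value of $b$ from Table~\ref{tab:parameters}
into \eqref{eq:P}. Each row below gives the coefficients of $\sum_ic_iz^i$,
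which is the indicated polynomial multiplied by the positive number
$\lambda$.

\begin{center}\small
\begin{tabular}{ccrrrrr}
\toprule
$d$&$\lambda$&$c_0$&$c_1$&$c_2$&$c_3$&$c_4$\\
\midrule
\multicolumn{7}{c}{$\mathsf P_n(4)/(2n-1)$, with $z=n-5$}\\
3&1792   &1125245&682426 &114448&3968 &\\
4&$112/3$&18797  &14326  &2712  &96   &\\
5&1792   &656073 &682746 &138064&3712 &\\
6&$7/2$  &1500   &1852   &401   &13   &\\
7&$256/9$&13555  &19494  &4272  &128  &\\
8&112    &36315  &81394  &16984 &160  &\\
9&1792   &1252861&2144538&460336&11648&\\
\midrule
\multicolumn{7}{c}{$\mathsf P_n(16)$, with $z=n-4$}\\
3&1792   &8804613  &5615708&1927604   &348448 &7936\\
4&$112/3$&187889   &68824  &25828     &7760   &192\\
5&1792   &14061645 &2285356&632628    &422304 &7424\\
6&7      &82260    &1377   &$-773$    &2134   &52\\
7&$256/9$&605819   &8260   &$-15540$  &11360  &256\\
8&112    &5139071  &557568 &$-62404$  &59664  &320\\
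9&1792   &116711277&7130092&$-2833836$&1268320&23296\\
\midrule
\multicolumn{7}{c}{$\mathsf B+52\mathsf A$, with $z=n-4$}\\
3&448     &559956 &169424 &5811    &2408 &\\
4&$56/5$  &24817  &6478   &$-238$  &56   &\\
5&1792    &7413991&1888810&$-90948$&11872&\\
6&$28/3$  &64284  &15243  &$-1133$ &56   &\\
7&$64/9$  &82867  &19330  &$-1363$ &56   &\\
8&56      &1165201&282654 &$-11406$&1064 &\\
9&$896/25$&1084887&245074 &$-13882$&560  &\\
\bottomrule
\end{tabular}
\end{center}

Only $c_2$ is ever negative, and in every such row $c_2^2<4c_1c_3$. Hence
all these polynomials are positive for $z\ge0$. This proves
\eqref{eq:small}.

\subsection{Dimensions ten and higher}\label{app:large}

The polynomials in \eqref{eq:local-large} are
$R_n=\sum_{i=0}^6c_i\ell^i$, with $\ell=d-10$ and the following
coefficients.

\begin{center}\small
\begin{tabular}{crrrr}
\toprule
&$R_2$&$R_3$&$R_4$&$R_5$\\
\midrule
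$c_0$&277687168&347477760&2150366208&7604879360\\
$c_1$&136771200&105759120&527202560 &254639488\\
$c_2$&19977560 &22554746 &133950144 &476974544\\
$c_3$&718964   &1067782  &7784604   &42631960\\
$c_4$&$-23301$ &$-24707$ &$-33724$  &218084\\
$c_5$&$-296$   &$-718$   &$-6111$   &$-30221$\\
$c_6$&57       &57       &95        &399\\
\bottomrule
\end{tabular}
\end{center}

Put $c=\max\{-c_4,0\}$ and $B=|c_5|+c/40$. For $\ell\ge0$ we have
$\ell\le\ell^2/40+10$ and $c_6\ell^3-B\ell^2\ge-4B^3/(27c_6^2)$. In each
column, therefore,
\[
 c_6\ell^3+c_5\ell^2+c_4\ell+c_3
 \ge c_3-10c-\frac{4B^3}{27c_6^2}>4\cdot10^5.
\]
Since $c_0,c_1,c_2>0$, it follows that $R_n>0$ for $\ell\ge0$.

\end{document}
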